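\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\II}{\mathbb I}
\newcommand{\EE}{\mathcal E}
\newcommand{\Cat}{\mathbf P}
\newcommand{\tp}{\mathrm t}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\asy}{asy.tr.deg}
\newcommand{\phideg}{\phi\textup{-tr.deg}}

\begin{document}

\title{Cross-ratios and the $\delta$-dimension\\ of the Hecke quotient of $\mathcal A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

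\noindent{\bf ABSTRACT.}
Buium and Vasiu proved that the ring of Hecke covariant Siegel $\delta$-modular forms of genus $g$ has asymptotic transcendence degree and $\phi$-transcendence degree $\frac{g(g+1)}{2}+1$. We give a short proof, for every genus and every prime $p$, which uses no geometric invariant theory and also covers the ordinary locus. In Grothendieck--Messing coordinates near a point with complex multiplication, every Hecke covariant form is a polynomial in the Frobenius iterates of the period matrix. This gives the upper bound. Two cross-ratios of these iterates and a Vandermonde matrix give the lower bound, with an explicit $\phi$-transcendence basis of order at most $4$.

\bigskip\noindent{\bf KEY WORDS:} abelian scheme, cross-ratio, crystalline cohomology, $\delta$-modular form, Hecke correspondence, transcendence basis.

\bigskip\noindent{\bf MSC 2020:} 11F46, 11G18, 12H10, 14F30, 14K10.

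\section{Introduction}

\subsection{Motivation}

Let $\mathcal A_g$ be the moduli space of principally polarized abelian schemes of relative dimension $g$, and put $n:=\frac{g(g+1)}{2}$. Generic orbits of the prime to $p$ Hecke correspondences are Zariski dense in $\mathcal A_g$, so algebraic geometry has no interesting quotient to offer. Buium's $\delta$-geometry \cite{Bu95,Bu05}, in which functions may involve Fermat quotients of the coordinates, does have one. Its homogeneous coordinate ring is the ring $\II_g$ of Hecke covariant Siegel $\delta$-modular forms.

Such forms originate in \cite{Bu00} for $g=1$ and in Barc\u{a}u--Buium \cite{BB} for all $g$. The problem raised in \cite{BB}, and solved there for $g\le 2$, is to show that the quotient has the full dimension $n$, i.e., that $\II_g$ has $\phi$-transcendence degree $n+1$. Buium and Vasiu solved it for all $g$ in \cite{BV}, Thm.~8. They first determine, up to torsion, the analogous ring $\II_{g,\ord}$ of the ordinary locus. This takes Serre--Tate expansions, Zariski density of unitary groups, an auxiliary form $f^\partial$, and an elimination of logarithms. They then estimate $\II_g$ by reducing expansions modulo $p$ and applying the invariant theory, in characteristic $p$, of tuples of quadratic forms and of endomorphisms. We know of no other proof. The one given here needs none of these steps.

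\subsection{Strategy}

Near a suitable point, an abelian scheme is described by a symmetric period matrix $X$. Let $X_i$ be its normalized $i$-th Frobenius iterate. The proof rests on two computations.

\medskip\noindent{\bf 1.} One Hecke correspondence acts by $X\mapsto cX$, with $c$ not a root of unity. So Hecke covariant forms, a priori power series, are polynomials in the $X_i$.

\smallskip\noindent{\bf 2.} The crystalline pairings between the Frobenius iterates of the Hodge filtration are the differences $X_j-X_i$. So traces of products of cross-ratios of the $X_i$ are quotients of Hecke covariant forms.

\medskip
Much is borrowed. The crystalline pairings and their cyclic products are due to \cite{BB}, Subsects.~4.1 and 4.2. Expanding at a power of an ordinary elliptic curve, and using a scalar isogeny there, is taken from \cite{BV}, Lem.~10, where it fixes the degree of an initial term; for $g=1$ see \cite{Ba} and \cite{Bu05}, Ch.~8. The indeterminates that record weights, and the outline of the proof of the expansion principle, also follow \cite{BV} (Subsect.~3.7 and Prop.~3). That period coordinates are logarithms of Serre--Tate parameters is classical \cite{Ka}, and matrix cross-ratios go back to Siegel \cite{Si} and Hua \cite{Hua}. What we add is the direct evaluation of the forms in period coordinates, and the choice of traces for which independence reduces to a Vandermonde determinant.

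\subsection{Results and plan of the paper}

Section~\ref{S2} recalls the definitions and states the results. The main one, Theorem~\ref{T3}, contains Thms.~6~(a) and~8 of \cite{BV}. Section~\ref{S3} gives the proofs, which use no result of \cite{BV}. A final remark improves by $2$ the lower bound of \cite{BV} in each order. The other topics of \cite{BV}, such as the structure of $\II_{g,\ord}$ and $\delta$-flows, are not treated here.

\section{Main concepts and results}\label{S2}

Fix a prime $p$ and an integer $g\ge1$. Let $R=W(\overline{\mathbb F}_p)$, let $K=R[1/p]$, and let $\phi$ be their Frobenius automorphism. We write $M^\tp$ and $M^*$ for the transpose and the adjugate of a matrix $M$. The definitions below are those of \cite{BV}, Sect.~2.

\subsection{Concepts of $\delta$-geometry}

An object of the category $\Cat$ is an increasing union $S=\bigcup_{r\ge0}S^r$ of $p$-adically complete flat $R$-algebras, with a ring endomorphism $\phi$ extending that of $R$, such that $\delta s:=(\phi(s)-s^p)/p$ lies in $S^{r+1}$ for all $s\in S^r$. Morphisms are filtered $R$-algebra homomorphisms that commute with $\phi$.

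We recall the $p$-jet construction (\cite{Bu95}, Sect.~1, in particular Prop.~1.4). For a smooth $R$-algebra $B$ there is an object $J(B)$ of $\Cat$ such that morphisms $J(B)\to S$ correspond to $R$-algebra homomorphisms $B\to S^0$. The formal spectrum of $J^r(B)$ is compatible with Zariski localization on $\Spec B$. If $x$ is a tuple of \'etale coordinates, then $J^r(B)$ is the $p$-adic completion of the polynomial ring $B[x',\ldots,x^{(r)}]$, with $x^{(i)}=\delta^ix$.

Assume that $B/pB$ is a domain. We need two consequences.

\medskip\noindent
{\bf (J1)} The ring $J^r(B)$ is a domain, and $J^r(B)\to J^r(B')$ is injective for every affine open $\Spec B'\subset\Spec B$ with $B'/pB'\neq0$. Both statements hold modulo $p$, since $\Spec(J^r(B)/p)$ is locally an affine space over $\Spec(B/p)$. They lift because the rings are $p$-adically separated and torsion free.

\smallskip\noindent
{\bf (J2)} Suppose \'etale coordinates $x$ vanish at a given $R$-point, and let $I$ be the kernel of the induced map $J^r(B)[1/p]\to K$. The $I$-adic completion of this noetherian domain is $K[[x,x',\ldots,x^{(r)}]]$, and $\phi^i(x)\equiv p^ix^{(i)}$ modulo $I^2$. So Krull's intersection theorem gives an embedding
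$$J^r(B)\subset K[[x,\phi(x),\ldots,\phi^r(x)]].$$
The map $\phi$, and all morphisms that respect the given points, extend continuously to these completions.

\subsection{Concepts of $\delta$-invariant theory}

A \emph{triple} over a ring consists of an abelian scheme $A$ of relative dimension $g$, a principal polarization $\theta$, and a column $\omega$ whose entries form a basis of $H^0(A,\Omega^1)$. For $w=\sum w_i\phi^i\in\mathbb Z[\phi]$ put $\deg w=\sum w_i$ and $s^w=\prod\phi^i(s)^{w_i}$.

\begin{df}
Let $w=\sum_{i=0}^rw_i\phi^i$ with $g\deg w$ even. A \emph{Hecke covariant form} of weight $w$ and order $\le r$ assigns to each $S$ in $\Cat$ and each isomorphism class of triples over $S^0$ an element $f(A,\theta,\omega)\in S^r$, functorially in $S$, subject to two conditions. First,
\begin{equation}\label{weight}
f(A,\theta,\lambda\omega)=\det(\lambda)^{-w}f(A,\theta,\omega)\quad\text{for }\lambda\in\GL_g(S^0).
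\end{equation}
Second, if $u:A_1\to A_2$ is an isogeny with $u^*\omega_2=\omega_1$ and $u^*\theta_2=d\theta_1$ for a positive integer $d$ prime to $p$, then
\begin{equation}\label{hecke}
f(A_2,\theta_2,\omega_2)=d^{\,g\deg(w)/2}f(A_1,\theta_1,\omega_1).
\end{equation}
\end{df}

These forms make up an $R$-module $\II^r_g(w)$. Put $\II^r_g=\bigoplus_w\II^r_g(w)$ and $\II_g=\bigcup_r\II^r_g$. Applying $\phi$ to the values of forms defines a ring endomorphism $\phi$ of $\II_g$, which maps $\II_g^r(w)$ to $\II_g^{r+1}(\phi w)$. Allowing only those $A$ that are ordinary modulo $p$ defines $\II_{g,\ord}$. \emph{From now on $\II$ is either $\II_g$ or $\II_{g,\ord}$.}

\subsection{Concepts of $\delta$-dimension}

Theorem~\ref{T1} will show that $\II$ is a domain on which $\phi$ is injective. Let $\mathbb F\subset\Frac(\II)$ be the field of quotients of two forms of equal weight; it plays the role of the function field of the Hecke quotient.

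Elements $h_1,\ldots,h_e$ are \emph{$\phi$-algebraically independent} if the family $(\phi^j(h_i))_{1\le i\le e,\,j\ge0}$ is algebraically independent over $K$. The supremum of such $e$ for elements of $\Frac(\II)$, resp.\ $\mathbb F$, is denoted by $\phideg(\II)$, resp.\ $\phideg(\mathbb F)$. Finally, $\trdeg(\II^r)$ is the transcendence degree of $\Frac(\II^r)$ over $K$, and $\asy(\II):=\lim_{r\to\infty}\trdeg(\II^r)/r$ if this limit exists.

\subsection{Main results}

For $i\ge0$ let $X_i$ be a symmetric $g\times g$ matrix of indeterminates and let $z_i$ be one more indeterminate. Let $\mathbb L:=K[X_i,z_i^{\pm1}\mid i\ge0]$. Extend $\phi$ from $K$ to $\mathbb L$ by $\phi(X_i)=pX_{i+1}$ and $\phi(z_i)=z_{i+1}$. Thus $z_0^w=\prod z_i^{w_i}$.

\begin{thm}\label{T1}
There is an injective $R$-algebra homomorphism $\EE:\II\to\mathbb L$ that commutes with $\phi$ and maps each $\II^r(w)$ into $K[X_0,\ldots,X_r]\,z_0^{-w}$.
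\end{thm}

\begin{thm}\label{T2}
The field $\Frac(\II^4)$ contains $n+1$ elements that are $\phi$-algebraically independent, $n$ of which lie in $\mathbb F$.
\end{thm}

\begin{thm}\label{T3}
For all $p$ and $g$, and for $\II\in\{\II_g,\II_{g,\ord}\}$, we have
$$\asy(\II)=\phideg(\II)=\frac{g(g+1)}2+1,\qquad \phideg(\mathbb F)=\frac{g(g+1)}2.$$
\end{thm}

\section{Proofs of the main results}\label{S3}

Subsection~\ref{S31} sets up period coordinates. Subsections~\ref{S32} and~\ref{S33} prove Theorem~\ref{T1}, Subsection~\ref{S34} proves Theorem~\ref{T2}, and Subsection~\ref{S35} deduces Theorem~\ref{T3}.

\subsection{Period coordinates}\label{S31}

Let $C$ be a $p$-adically complete flat $R$-algebra. For a principally polarized abelian scheme $(A,\theta)$ over $C$, put $H(A):=H^1_{\mathrm{dR}}(A/C)$. We use three standard facts.

\medskip\noindent
{\bf (C1)} (\cite{BBM}, Sects.~2.5 and 5.1.) The module $H(A)$ is the first crystalline cohomology of $A$ modulo $p$. It carries a perfect alternating pairing $\langle\ ,\ \rangle$, which depends only on $(A,\theta)$ modulo $p$ and for which $H^0(A,\Omega^1)$ is isotropic. If $u^*\theta_2=d\theta_1$, then $\langle u^*\xi,u^*\eta\rangle=d\langle\xi,\eta\rangle$. When $C=S^0$ with $S$ in $\Cat$, the Frobenius of $A$ modulo $p$ induces $\phi$-linear maps
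$$\Phi:H(A)\otimes_{S^0}S^i\to H(A)\otimes_{S^0}S^{i+1}.$$
These are functorial in $S$ and in $A$ modulo $p$.

\smallskip\noindent
{\bf (C2)} (Grothendieck--Messing; \cite{Me}, Ch.~V, and \cite{MM}.) Let $C$ be noetherian and fix $(A_0,\theta_0)$ over $C$. Consider the principally polarized lifts $A$ to $C$ of its reduction modulo $p^2$, up to isomorphism of lifts. The rule $A\mapsto H^0(A,\Omega^1)\subset H(A)=H(A_0)$ is a bijection, natural in $C$, onto the isotropic direct summands congruent to $H^0(A_0,\Omega^1)$ modulo $p^2$. A homomorphism given modulo $p^2$ between two lifts extends to $C$, uniquely, if and only if it respects these summands. (The theorem applies to each $C/p^m$, even for $p=2$, because the divided powers on the ideal $(p^2)$ are nilpotent there. The polarization algebraizes the limit.)

\smallskip\noindent
{\bf (C3)} (\cite{Me}, Ch.~V and App.) Let $E/R$ be the canonical lift of an ordinary elliptic curve over $\overline{\mathbb F}_p$. Then $\End(E)$ is an order in an imaginary quadratic field, and $H(E)$ has a basis $b_0,a_0$ with
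$$H^0(E,\Omega^1)=Rb_0,\qquad\Phi b_0=pb_0,\qquad\Phi a_0=a_0,\qquad\langle b_0,a_0\rangle=1.$$

Take $A_0:=E^g$ with the product polarization $\theta_0$. Let $b$ and $a$ be the columns formed by the $g$ copies of $b_0$ and $a_0$ in $H(A_0)$. For columns $\xi,\eta$, write $\langle\xi,\eta^\tp\rangle$ for the matrix of pairings of their entries. Then
\begin{equation}\label{pair}
\langle b+Xa,(b+X'a)^\tp\rangle=X'^{\,\tp}-X.
\end{equation}
So the summands in (C2) are the spans of the columns $\omega_X:=b+Xa$, where $X$ runs over the symmetric matrices with entries in $p^2C$. Let $(A_X,\theta_X,\omega_X)$ be the corresponding triple. It is ordinary.

From now on $T$ is a symmetric matrix of indeterminates, $\mathbb S:=J(R[T])$, and $X:=p^2T$. Put $X_i:=p^{-i}\phi^i(X)$, so that $\phi(X_i)=pX_{i+1}$. By (J2), applied at $T=0$, we have $\mathbb S^r\subset K[[X_0,\ldots,X_r]]$. The \emph{expansion} of $f\in\II^r(w)$ is
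$$F_f:=f(A_X,\theta_X,\omega_X)\in\mathbb S^r\subset K[[X_0,\ldots,X_r]].$$

\subsection{The expansion principle}\label{S32}

\begin{prop}\label{P1}
If $f\in\II^r(w)$ and $F_f=0$, then $f=0$.
\end{prop}

\begin{proof}
Fix a large integer $N$ prime to $p$ and a primitive $N$-th root of unity in $R$. Let $\mathcal X/R$ be the moduli scheme of principally polarized abelian schemes with symplectic level-$N$ structure. It is smooth and quasi-projective, of relative dimension $n$, with irreducible special fiber (\cite{MFK}, Thm.~7.9; \cite{FC}, Ch.~I, 4.11 and Ch.~IV, Cor.~5.10). In the ordinary case, remove the non-ordinary points of the special fiber.

\smallskip\noindent{\it Step 1: $f$ vanishes on an open set.}
A level structure on $A_0$ gives a point $o\in\mathcal X(R)$. Choose an affine neighborhood $U=\Spec B$ of $o$ with \'etale coordinates $x$ vanishing at $o$, and with a basis of $1$-forms on the universal abelian scheme. Let $f_U\in J^r(B)$ be the value of $f$ at this triple.

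On noetherian $p$-adically complete flat $R$-algebras $C$, consider the functor of lifts of $(A_0,\theta_0)\otimes C/p^2$ to $C$. By (C2) it is represented by $\mathbb S^0$. Level structures lift uniquely, so such a lift is also a point of $U(C)$ congruent to $o$ modulo $p^2$, that is, a value of $x$ in $p^2C^n$. By Yoneda's lemma, the map $B\to\mathbb S^0$ that classifies $A_X$ sends $x$ to $p^2y$, where the tuple $y$ identifies $\mathbb S^0$ with the $p$-adic completion of $R[y]$. Also $y$ vanishes at $T=0$.

Hence $\mathbb S=J(R[y])$, and on the completions in (J2) the map $J^r(B)\to\mathbb S^r$ is the isomorphism $\phi^i(x)\mapsto p^2\phi^i(y)$. So this map is injective. By (\ref{weight}) it sends $f_U$ to a unit multiple of $F_f$. Thus $f_U=0$.

\smallskip\noindent{\it Step 2: $f$ vanishes on a family containing all triples with level structure.}
Let $Z\to\mathcal X$ be the $\GL_g$-torsor of bases of $1$-forms. Jouanolou's lemma (\cite{Jou}, Lem.~1.5) says that a quasi-projective $R$-scheme admits a torsor under a vector bundle whose total space is affine. Let $V\to Z$ be such a torsor. Then $V$ is smooth over $R$ with irreducible special fiber. Let $f_V\in J^r(\mathcal O(V))$ be the value of $f$ at the tautological triple. By Step~1 and (\ref{weight}), $f_V$ vanishes over the preimage of $U$, which is affine with non-empty special fiber. By (J1), $f_V=0$.

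\smallskip\noindent{\it Step 3: $f$ vanishes everywhere.}
Take $S$ in $\Cat$ and a triple over $S^0$. If the triple has a level structure, then its map $\Spec S^0\to Z$ lifts to $V$, since torsors under vector bundles on an affine scheme are trivial. The value of $f$ is then an image of $f_V$, hence $0$.

In general a level structure exists over a finite \'etale faithfully flat $S^0$-algebra $C$. The rings $S^r\otimes_{S^0}C$ are complete, flat, and nested, and by \'etaleness $\phi$ extends uniquely to make their union an object of $\Cat$. As $S$ injects into this object, the value of $f$ is again $0$.
\end{proof}

\subsection{Expansions are polynomials}\label{S33}

\begin{prop}\label{P2}
For $f\in\II^r(w)$, the series $F_f$ is a homogeneous polynomial of degree $m:=-g\deg(w)/2$ in the entries of $X_0,\ldots,X_r$ (and is $0$ if $m<0$).
\end{prop}

\begin{proof}
Fix $\beta\in\End(E)\setminus\mathbb Z$. As $j$ runs over $\mathbb Z$, the elements $\alpha=1+jp\beta$ have pairwise distinct ratios $\bar\alpha/\alpha$. A quadratic field has only finitely many roots of unity, so we can choose $\alpha$ such that $\bar\alpha/\alpha$ is not one of them. The integer $d:=\alpha\bar\alpha$ is prime to $p$.

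Since $\alpha^*$ commutes with $\Phi$, we have $\alpha^*b_0=\mu b_0$ and $\alpha^*a_0=\nu a_0$ with $\mu,\nu\in\mathbb Z_p$. By (C1), $\mu\nu=d$. The action on $b_0$ embeds $\End(E)$ in $\mathbb Z_p$, with $\alpha\mapsto\mu$ and hence $\bar\alpha\mapsto\nu$. So $c:=\nu/\mu\in\mathbb Z_p^\times$ is not a root of unity.

Let $\alpha$ act diagonally on $A_0$. Then
$$\alpha^*\omega_X=\mu b+\nu Xa=\mu\,\omega_{cX}.$$
By (C2), $\alpha$ lifts to a homomorphism $u:A_{cX}\to A_X$ over $\mathbb S^0$ with $u^*\omega_X=\mu\,\omega_{cX}$. It satisfies $u^*\theta_X=d\theta_{cX}$, since this holds modulo $p^2$; in particular $u$ is an isogeny. Equations (\ref{hecke}) and (\ref{weight}) give
$$F_f=d^{-m}\mu^{2m}f(A_{cX},\theta_{cX},\omega_{cX})=c^{-m}f(A_{cX},\theta_{cX},\omega_{cX}).$$
The automorphism of $\mathbb S$ defined by $T\mapsto cT$ sends each $X_i$ to $cX_i$, because $\phi(c)=c$. By functoriality of $f$, the last display therefore reads
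$$F_f(cX_0,\ldots,cX_r)=c^mF_f(X_0,\ldots,X_r).$$
As $c$ is not a root of unity, only terms of degree $m$ can occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $f\in\II^r(w)$ put $\EE(f):=F_f\,z_0^{-w}$, and extend additively. By Proposition~\ref{P2} this lies in $K[X_0,\ldots,X_r]z_0^{-w}$. Evaluation at a triple commutes with products and with $\phi$, hence so does $\EE$. Distinct weights give distinct monomials $z_0^{-w}$, so $\EE$ is injective by Proposition~\ref{P1}.
\end{proof}

\subsection{Cross-ratios}\label{S34}

For a triple over $S^0$ define, following \cite{BB}, the matrices
$$P_{ij}:=\langle\Phi^i\omega,(\Phi^j\omega)^\tp\rangle,$$
with entries in $S^{\max(i,j)}$. Replacing $\omega$ by $\lambda\omega$ replaces $P_{ij}$ by $\phi^i(\lambda)P_{ij}\phi^j(\lambda)^\tp$. In the situation of (\ref{hecke}), fact (C1) gives $P_{ij}(A_2)=d^{-1}P_{ij}(A_1)$. Hence $D_{ij}:=\det P_{ij}$ is a Hecke covariant form of weight $-\phi^i-\phi^j$.

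For $l\in\{3,4\}$ consider the cyclic product
$$G_l:=P_{01}P_{21}^*P_{2l}P_{0l}^*.$$
Replacing $\omega$ by $\lambda\omega$ replaces $G_l$ by $\det(\lambda)^{1+\phi+\phi^2+\phi^l}\lambda G_l\lambda^{-1}$, and $G_l(A_2)=d^{-2g}G_l(A_1)$. Up to conjugation, these are the rules obeyed by $D_{21}D_{0l}$. So the trace of any product of copies of $G_3$ and $G_4$ is a Hecke covariant form of order $\le4$, with the same weight as the corresponding product of the $D_{21}D_{0l}$.

Now evaluate at $(A_X,\theta_X,\omega_X)$. As $A_X$ and $A_0$ agree modulo $p$, (C1) and (C3) give
$$\Phi^i\omega_X=p^ib+\phi^i(X)a=p^i(b+X_ia).$$
By (\ref{pair}),
\begin{equation}\label{diff}
P_{ij}(A_X,\theta_X,\omega_X)=p^{i+j}(X_j-X_i).
\end{equation}
In particular $D_{ij}\ne0$ for $i\neq j$, and $G_l/(D_{21}D_{0l})$ evaluates to the cross-ratio
$$Q_l:=(X_1-X_0)(X_1-X_2)^{-1}(X_l-X_2)(X_l-X_0)^{-1}.$$
For $0\le s,t\le g-1$ define
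$$h_{st}:=\frac{\Tr(G_3^sG_4G_3^tG_4)}{(D_{21}D_{03})^{s+t}(D_{21}D_{04})^2}\in\mathbb F\cap\Frac(\II^4).$$
Then $h_{st}=h_{ts}$. Extending $\EE$ to fields of fractions, we have
$$\EE(h_{st})=\Tr(Q_3^sQ_4Q_3^tQ_4),\qquad \EE(D_{04})=p^{4g}\det(X_4-X_0)\,z_0z_4.$$

\begin{lemma}\label{L1}
The Jacobian determinant of the $n$ rational functions $\EE(h_{st})$, $s\le t$, with respect to the $n$ distinct entries of $X_4$ is non-zero.
\end{lemma}

\begin{proof}
It suffices to check this after the specialization
$$X_0=0,\qquad X_1=1_g,\qquad X_2=-1_g,\qquad X_3=\mathrm{diag}(1,2,\ldots,g),$$
which annihilates no denominator. It gives $Q_l=\frac12(1_g+X_l^{-1})$. So $Q_3$ is diagonal with distinct entries $c_1,\ldots,c_g\in K$, and $Q_4=(v_{ij})$ is a symmetric matrix whose entries generate the field $K(X_4)$. In particular the $v_{ij}$ with $i\le j$ are algebraically independent, and so are their squares. Now
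$$\Tr(Q_3^sQ_4Q_3^tQ_4)=\sum_{i,j=1}^gc_i^s\,v_{ij}^2\,c_j^t.$$
The Vandermonde matrix $(c_i^s)$ is invertible, so each $v_{ij}^2$ is a $K$-linear combination of these $n$ traces. The traces are therefore algebraically independent. In characteristic $0$ this means that their Jacobian is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $h$ be the $(n+1)$-tuple formed by the $h_{st}$ with $s\le t$ and by $D_{04}$. Let $\xi_i$ be the $(n+1)$-tuple formed by the distinct entries of $X_i$ and by $z_i$. The $\EE(h_{st})$ do not involve $z_4$, while $\EE(D_{04})$ does. So Lemma~\ref{L1} gives
$$\Delta:=\det\bigl(\partial\EE(h)/\partial\xi_4\bigr)\ne0.$$
The tuple $\EE(\phi^jh)$ involves only $\xi_j,\ldots,\xi_{j+4}$, and its Jacobian with respect to $\xi_{j+4}$ is $p^{jn}\phi^j(\Delta)\neq0$. For $r\ge4$, the Jacobian matrix of $\EE(h),\ldots,\EE(\phi^{r-4}h)$ with respect to $\xi_4,\ldots,\xi_r$ is thus block triangular and invertible. So these $(r-3)(n+1)$ functions are algebraically independent, even over $K(\xi_0,\ldots,\xi_3)$.
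\end{proof}

\subsection{Dimensions}\label{S35}

\begin{proof}[Proof of Theorem~\ref{T3}]
The entries of $h,\ldots,\phi^{r-4}h$ lie in $\Frac(\II^r)$, and $\EE$ embeds this field in $K(\xi_0,\ldots,\xi_r)$. Hence, for $r\ge4$,
$$(r-3)(n+1)\le\trdeg(\II^r)\le(r+1)(n+1),$$
and so $\asy(\II)=n+1$.

Theorem~\ref{T2} gives $\phideg(\II)\ge n+1$ and $\phideg(\mathbb F)\ge n$. Conversely, take $e$ elements of $\Frac(\II)$ that are $\phi$-algebraically independent. They lie in some $\Frac(\II^{r_0})$, so $e(r-r_0+1)\le(r+1)(n+1)$ for all $r\ge r_0$. Thus $e\le n+1$. If the elements lie in $\mathbb F$, their images under $\EE$ involve no $z_i$. The same count then gives $e(r-r_0+1)\le(r+1)n$, so $e\le n$.
\end{proof}

\begin{rem}
For $r\ge4$ one even has
$$\trdeg(\II^r)\ge(r-3)(n+1)+g+4,$$
whereas \cite{BV}, Cor.~18~(a) gives this bound with $g+2$ in place of $g+4$. By the last sentence of the proof of Theorem~\ref{T2}, it is enough to find $g+4$ algebraically independent elements of $\Frac(\II^3)$. Take $\Tr(G_3^s)/(D_{21}D_{03})^s$ for $1\le s\le g$, together with $D_{01},D_{02},D_{12},D_{03}$. The first $g$ elements have images $\Tr(Q_3^s)$. These are independent: with $X_0,X_1,X_2$ as in Lemma~\ref{L1} and $X_3$ a generic diagonal matrix, they become the first $g$ power sums of $g$ independent variables. The images of the last four are non-zero $K(X_0,\ldots,X_3)$-multiples of $z_0z_1$, $z_0z_2$, $z_1z_2$, $z_0z_3$, so they are independent over $K(X_0,\ldots,X_3)$.
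\end{rem}

\end{document}
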